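\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ts}{\vspace{0.5\baselineskip}\noindent{\bf Proof.}$\;\;$}
\newcommand{\pfs}{{\unskip\nobreak\hfill\hbox{ $\Box$}\vspace{\baselineskip}}}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\HK}{{hyper-K\"ahler}}
\newcommand{\tH}{{\tilde{H}}}
\newcommand{\lra}{\longrightarrow}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

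\title[Conic bundles in hyper-K\"ahler fourfolds]
{Conic bundles in hyper-K\"ahler fourfolds and their Brauer classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Geemen and Kapustka determined which Brauer classes of order two on a K3 surface of Picard rank one come from exceptional divisors on \HK\ fourfolds of K3$^{[2]}$ type. We give a short proof of their theorem, including the statement on Heegner divisors. It uses neither the Torelli theorem, nor stability conditions on derived categories, nor the description of the nef cone. The contraction is constructed with Kodaira vanishing, and the Brauer class is found by restricting one cohomology class to the exceptional divisor.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
On a \HK\ fourfold $X$, the role of a $(-2)$-curve on a K3 surface is played by a divisor $E$ which is a conic bundle $p:E\rightarrow K$ over a K3 surface. We work with complex projective varieties and, as in \cite{vGK}, all fibers of a conic bundle are smooth. We say that $p$ is the contraction of an exceptional divisor, induced by a primitive big and nef class $H\in\Pic(X)$, if a multiple of $H$ defines a morphism $\phi$ onto a normal variety which is an isomorphism outside $E$ and which restricts to $p$ on $E$:
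$$
\begin{array}{rcl} \phi:\,X&\lra&Y\\ \cup&&\cup\\ p:\,E&\lra&K~.
\end{array}
$$

A conic bundle has a class $\alpha$ in the two-torsion subgroup $\Br(K)_2$ of the Brauer group of $K$. Such a class can be represented by a B-field $B\in\frac12H^2(K,\ZZ)$, see \S\ref{bfields}. The following is the main theorem of van Geemen and Kapustka in \cite{vGK}. The Heegner divisors which occur in it are defined in \S\ref{twoheegner}.

\begin{thm}\label{main}
Let $K$ be a K3 surface whose Picard group is generated by an ample class $h$ with $h^2=2d$. For $\alpha\in\Br(K)_2$, $\alpha\neq0$, the following are equivalent.
\begin{enumerate}
\item[a)] The class $\alpha$ has a B-field with $B^2=1/2$.
\item[b)] The class $\alpha$ has a B-field with $B^2\equiv1/2\bmod\ZZ$.
\item[c)] Some conic bundle $E\rightarrow K$ with Brauer class $\alpha$ is the contraction of an exceptional divisor on a \HK\ fourfold $X$ of K3$^{[2]}$ type, induced by a primitive big and nef class $H$.
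\end{enumerate}
For every pair $(X,H)$ as in c), the period point lies in $\cD^{(1)}_{2d,8d,\alpha}$ if $Bh\equiv0$ and in $\cD^{(1)}_{8d,8d,\beta}$ if $Bh\equiv1/2$ modulo $\ZZ$.
\end{thm}

In \cite[Thm.~0.1, Cor.~4.3]{vGK} the two values of $Bh$ are interchanged. This is a misprint. The assignment above is the one in Table~1 and Propositions 3.5 and 3.6 of that paper, and in \cite[Table~1]{GvG}.

The proof in \cite{vGK}, on which the later account \cite{GvG} also relies, starts from the list of Heegner divisors of Debarre and Macr\`\i\ \cite{DM}, which depends on the description of the nef cone. For each of five divisors, a lattice computation and the Torelli theorem identify the general fourfold birationally with a moduli space of twisted sheaves. The contraction is then obtained from the wall-crossing theory of Bayer and Macr\`\i\ \cite{BM}. That method classifies all divisorial contractions in Picard rank two, which we do not attempt here. Theorem \ref{main} itself needs much less.

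To prove that b) implies c) we use the same moduli space $X$ and the same rigid twisted bundle $\cU$ as \cite{vGK}. We check directly that the subsheaves of colength one of $\cU$ give an embedding $\PP(\cU)\hookrightarrow X$. Then we show that any conic bundle over a K3 surface which lies in $X$ can be contracted on $X$ itself, by Castelnuovo's argument for curves on a surface.

For the converse, and for the period point, we never identify $X$ with a moduli space. We show that there is an isotropic class $w\in H^2(X,\ZZ)$ of degree one on the fibers of $p$. The restriction of $w+\frac12E$ to $E$ is then the pull-back of a B-field of $\alpha$, and the Fujiki relation gives $B^2=1/2$. The same class $w$ determines the Heegner divisor.

Besides classical results (Kodaira vanishing, the Fujiki relation, Eichler's criterion, Wu's formula) we use only Yoshioka's existence theorem for moduli spaces of twisted sheaves, which is also an input of \cite{vGK}. No result of \cite{vGK} is used. The hypothesis on $\Pic(K)$ is needed only for the period point, so the equivalence of a), b) and c) holds for every projective K3 surface.

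\

Section \ref{conic} contains two general facts on conic bundles. The embedding is constructed in Section \ref{twisted} and the Brauer class of an embedded conic bundle is computed in Section \ref{brauer}. In Section \ref{heegner} we locate the period point and finish the proof of Theorem \ref{main}.

\section{Conic bundles}\label{conic}

\subsection{The B-fields of a conic bundle}\label{bfields}
Let $K$ be a K3 surface. For $B\in\frac12H^2(K,\ZZ)$ let $\alpha_B\in\Br(K)_2$ be its image under
$$
H^2(K,\QQ)\,\lra\,H^2(K,\cO_K)\,\stackrel{\exp}{\lra}\,H^2(K,\cO_K^*)~.
$$
We call $B$ a B-field of $\alpha_B$, and we write the Brauer group additively. By the exponential sequence, $\alpha_B=0$ if and only if $B-c$ has type $(1,1)$ for some $c\in H^2(K,\ZZ)$. If $\Pic(K)=\ZZ h$, two B-fields of the same class thus differ by an element of $H^2(K,\ZZ)+\frac12\ZZ h$, so $Bh\bmod\ZZ$ depends only on $\alpha_B$.

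Let $p:E\rightarrow K$ be a conic bundle and let $f$ be a fiber. The canonical class $K_E$ is also the relative canonical class, so $K_Ef=-2$. The Brauer class $\alpha\in\Br(K)_2$ of $E$ is the obstruction to gluing the sheaves $\cO(1)$, which exist locally over $K$. In other words, it is the image of $1\in\ZZ$ in the Leray exact sequence
\begin{equation}\label{leray1}
0\rightarrow\Pic(K)\stackrel{p^*}{\lra}\Pic(E)\stackrel{\cdot f}{\lra}\ZZ\lra H^2(K,\cO_K^*)\stackrel{p^*}{\lra}H^2(E,\cO_E^*)~.
\end{equation}
So $\alpha=0$ exactly when $E$ has a line bundle of degree one on $f$. As $K$ is simply connected and $H^3(K,\ZZ)=0$, the Leray sequence for the constant sheaf is
\begin{equation}\label{leray2}
0\,\lra\,H^2(K,\ZZ)\,\stackrel{p^*}{\lra}\,H^2(E,\ZZ)\,\stackrel{\cdot f}{\lra}\,\ZZ\,\lra\,0~.
\end{equation}
Comparing the two gives a well-known description of the B-fields of $\alpha$, cf.\ \cite[\S1.1]{Y}.

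\begin{lem}\label{bfield}
Let $\xi\in H^2(E,\ZZ)$ with $\xi f=1$, and define $b\in H^2(K,\ZZ)$ by $p^*b=2\xi+K_E$. Then $B=b/2$ is a B-field of the Brauer class $\alpha$ of $E$.
\end{lem}

\ts
The class $p^*B=\xi+\frac12K_E$ is the sum of an integral class and a class of type $(1,1)$. Hence $p^*\alpha_B=0$, and (\ref{leray1}) shows that $\alpha_B$ is $\alpha$ or $0$. If $\alpha_B=0$, choose $c\in H^2(K,\ZZ)$ with $B-c$ of type $(1,1)$. Then $\xi-p^*c$ is an integral $(1,1)$-class of degree one on $f$, so $\alpha=0$ as well.
\pfs

\subsection{Contracting a conic bundle}
In \cite[\S1]{GvG} it is deduced from results of Druel that a conic bundle in $X$ can be contracted on some birational model of $X$. In fact there is no need to change the model. The proof follows that of Castelnuovo's criterion \cite[Thm.~V.5.7]{Ha}.

\begin{prop}\label{contract}
Let $p:E\rightarrow K$ be a conic bundle over a K3 surface, with $E$ embedded in a \HK\ fourfold $X$. Then $p$ is the contraction of an exceptional divisor on $X$, induced by a primitive big and nef class.
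\end{prop}

\ts
By adjunction $E_{|E}=K_E$, so $Ef=-2$. Let $A$ be a very ample divisor on $X$ and put
$$
a\,:=\,Af\,\geq\,1,\qquad L\,:=\,2A+aE~.
$$
Then $Lf=0$, hence $L_{|E}=p^*D$ with $D\in\Pic(K)$ by (\ref{leray1}).

We claim that $D$ is ample. Let $C\subset K$ be an irreducible curve and let $R$ be the ruled surface obtained by pulling back $E$ to the normalization of $C$. The relative canonical class of a ruled surface has square zero, so on $R$ we have
$$
0\,<\,(2A)^2\,=\,(p^*D-aK_E)^2\,=\,4a\,DC~.
$$
This proves the claim if $\Pic(K)=\ZZ h$. In general it shows that $D$ is nef and non-zero, hence effective by Riemann-Roch. Thus also $D^2>0$ and Nakai's criterion applies.

So $L$ has non-negative degree on the curves in $E$, and it has positive degree on all other curves. Therefore $L$ is nef, and it is big because $L-2A$ is effective. For $n\geq1$ the class
$$
nL-E\,=\,\left(n-\tfrac1a\right)L+\tfrac2aA
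$$
is then ample, and $H^1(X,nL-E)=0$ by Kodaira vanishing. Hence the restriction map
$$
H^0(X,nL)\,\lra\,H^0(E,np^*D)\,=\,H^0(K,nD)
$$
is surjective.

Take $n$ so large that $nD$ is very ample. Then $|nL|$ has no base points on $E$, and on $E$ it defines $p$ followed by an embedding of $K$. Since $|nL|$ contains $naE+|2nA|$, it has no base points on $X\setminus E$, it embeds $X\setminus E$, and it separates the points of $X\setminus E$ from those of $E$. So it defines a morphism $\phi:X\rightarrow Y$ with $\phi_{|E}=p$ and $X\setminus E\cong Y\setminus K$. For $n\gg0$ the image $Y$ is normal, as for any semiample divisor on a normal variety. We take for $H$ the primitive class of which $L$ is a positive multiple.
\pfs

\section{Twisted sheaves and the embedding}\label{twisted}

\subsection{Yoshioka's theorem}
Let $B$ be a B-field of $\alpha\in\Br(K)_2$. The Mukai lattice $\tH(K,\ZZ)$ is the group $(H^0\oplus H^2\oplus H^4)(K,\ZZ)$ with the quadratic form $(n,\lambda,k)^2=\lambda^2-2nk$. A coherent $\alpha$-twisted sheaf $F$ has a Mukai vector $v^B(F)\in\tH(K,\ZZ)$, see \cite{HS1}. It is additive in exact sequences, its first component is the rank, $v^B(\cO_P)=(0,0,1)$ for $P\in K$, and $\chi(F,F)=-v^B(F)^2$. If $F$ is stable, then $\Hom(F,F)=\CC$ and Serre duality gives
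\begin{equation}\label{bound}
v^B(F)^2\,=\,\dim\Ext^1(F,F)-2\,\geq\,-2~.
\end{equation}
We quote the following from \cite[\S3, Thm.~3.16]{Y}. The translation into the language of B-fields is explained in \cite{HS2}.

\begin{thm}[Yoshioka]\label{yosh}
Let $v=(n,\lambda,k)\in\tH(K,\ZZ)$ be primitive, with $n>0$, with $\lambda-nB$ of type $(1,1)$ and with $v^2\geq-2$. For a general polarization, the moduli space $M_v(K,B)$ of stable $\alpha$-twisted sheaves $F$ with $v^B(F)=v$ is non-empty, smooth and projective, with tangent spaces $\Ext^1(F,F)$. If $v^2=2$, it is a \HK\ fourfold of K3$^{[2]}$ type.
\end{thm}

For $\alpha\neq0$ and $n=2$ stability is automatic, as in the work of Hoffmann and Stuhler \cite{HoSt}. Indeed, there is no torsion free $\alpha$-twisted sheaf of rank one, since its double dual would be a twisted line bundle and this would trivialize $\alpha$. Thus every torsion free $\alpha$-twisted sheaf of rank two is stable, for every polarization.

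\subsection{Subsheaves of a rigid bundle}
The Mukai vectors in the next proof, and the argument that $\cU$ is locally free, are taken from the proof of \cite[Thm.~4.2]{vGK}. There the divisor $\PP(\cU)$ is found by wall-crossing.

\begin{prop}\label{embed}
Let $K$ be a K3 surface and assume that $\alpha\in\Br(K)_2$, $\alpha\neq0$, has a B-field with $B^2\equiv1/2\bmod\ZZ$. Then some conic bundle $E\rightarrow K$ with Brauer class $\alpha$ embeds in a \HK\ fourfold of K3$^{[2]}$ type.
\end{prop}

\ts
Let $k:=B^2+\frac12\in\ZZ$ and put
$$
s\,:=\,(2,2B,k),\qquad v\,:=\,(2,2B,k-1),\qquad\mbox{so}\quad s^2=-2,\quad v^2=2~.
$$
In particular, both vectors are primitive. By Theorem \ref{yosh}, $X:=M_v(K,B)$ is a fourfold of K3$^{[2]}$ type and there is a stable sheaf $\cU$ with $v^B(\cU)=s$. If $\cU^{\vee\vee}/\cU$ has length $l$, the stable sheaf $\cU^{\vee\vee}$ has $v^B(\cU^{\vee\vee})^2=-2-4l$. So $l=0$ by (\ref{bound}), and $\cU$ is locally free.

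Let $p:E=\PP(\cU)\rightarrow K$ be the bundle of one dimensional quotients of $\cU$. It is a conic bundle with Brauer class $\alpha=-\alpha$. Let $\gamma=(p,\mathrm{id}):E\rightarrow K\times E$, let $\cO_E(1)$ be the twisted tautological quotient of $p^*\cU$, and let
$$
\cF\,:=\,\ker\big(\cU\boxtimes\cO_E\,\lra\,\gamma_*\cO_E(1)\big)~.
$$
This is the kernel of a surjection of sheaves which are flat over $E$. So $\cF$ is flat over $E$ and its fibers are the kernels $F$ of the surjections $\cU\rightarrow\cO_P$, $P\in K$. They are torsion free of rank two, hence stable, and $v^B(F)=v$. Thus $\cF$ defines a morphism $j:E\rightarrow X$.

Since $F=\cU$ outside a point and $\cU$ is locally free,
$$
\Hom(F,\cU)\,=\,\Hom(\cU,\cU)\,=\,\CC~.
$$
Therefore the isomorphism class of $F$ determines the subsheaf $F\subset\cU$, and $j$ is injective.

The same argument applies to a tangent vector $t:\Spec\CC[\epsilon]\rightarrow E$ at the point $F$. It gives a subsheaf $F_t\subset\cU\otimes\CC[\epsilon]$, and $t$ is determined by the quotient. If $dj(t)=0$ in $\Ext^1(F,F)$, then $F_t\cong F\otimes\CC[\epsilon]$. The inclusion of $F_t$ is then a unit in $\Hom(F,\cU)\otimes\CC[\epsilon]=\CC[\epsilon]$. Hence $F_t$ is the constant subsheaf $F\otimes\CC[\epsilon]$ and $t=0$. So $j$ is an injective immersion, and as $E$ is compact it is an embedding.
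\pfs

\section{The Brauer class of an embedded conic bundle}\label{brauer}

\subsection{The cohomology of the fourfold}\label{lattice}
Let $X$ be a \HK\ fourfold of K3$^{[2]}$ type. We write $(x,y)$ and $q(x)=(x,x)$ for the Beauville-Bogomolov-Fujiki form, and we keep the notation $xy$ for cup products. The form $q$ is positive on ample classes and satisfies the Fujiki relations
\begin{equation}\label{fujiki}
x^3y\,=\,3q(x)(x,y),\qquad x^2y^2\,=\,q(x)q(y)+2(x,y)^2~.
\end{equation}
By \cite{Be} there is an isometry, called a marking,
$$
H^2(X,\ZZ)\,\cong\,\Lambda\,:=\,U^3\oplus E_8(-1)^2\oplus\ZZ\delta,\qquad q(\delta)=-2~.
$$
We write $(m,n)_i$ for the vectors in the $i$-th hyperbolic plane $U$, so $q((m,n)_i)=2mn$.

The divisibility $\dv_M(x)$ of a non-zero vector $x$ of a lattice $M$ is the positive generator of $(x,M)\subset\ZZ$. We omit $M$ if $M=\Lambda$. As $\delta^\perp$ is unimodular, a primitive $x\in\Lambda$ has divisibility one or two. The second case occurs exactly when $x\equiv\delta\bmod2\Lambda$, and then $q(x)\equiv-2\bmod8$.

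We will use Eichler's criterion \cite[Prop.~3.3]{GHS}. Let $M$ be an even lattice containing $U^2$. Let $x,x'\in M$ be primitive vectors with the same square, such that $x/\dv_M(x)$ and $x'/\dv_M(x')$ are equal in $M^*/M$. Then some isometry of $M$ which acts trivially on $M^*/M$ maps $x$ to $x'$.

The following congruence is known from the description of $H^4(X,\ZZ)$, cf.\ \cite{Sh}. We include a short proof.

\begin{lem}\label{wu}
For all $x\in H^2(X,\ZZ)$ one has $x^2=x\delta$ in $H^4(X,\ZZ/2\ZZ)$.
\end{lem}

\ts
The class of $\delta$ modulo two does not depend on the marking, so the statement is invariant under deformation. We may thus assume that $X=S^{[2]}$ for a K3 surface $S$ and that $2\delta$ is the divisor of non-reduced subschemes. Let $Z$ be the blow-up of the diagonal in $S\times S$, let $\rho:Z\rightarrow X$ be the double cover and let $\sigma:Z\rightarrow S$ be the first projection. Then $K_Z=\rho^*\delta$, and $H^2(X,\ZZ)$ is generated by $\delta$ and the classes $\rho_*\sigma^*y$ with $y\in H^2(S,\ZZ)$.

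Both sides of the identity are additive in $x$ and they agree for $x=\delta$. So let $x=\rho_*\sigma^*y$. For a holomorphic map $\rho$ of compact complex manifolds, Wu's formula \cite[Satz~3.2]{AH} for the Steenrod square $\Sq^2$ reads
$$
\Sq^2(\rho_*z)\,=\,\rho_*\big(\Sq^2z+(K_Z-\rho^*K_X)z\big)~.
$$
In degree two $\Sq^2$ is the cup square, and $y^2$ is even. Hence, modulo two,
$x^2=\rho_*(\sigma^*y^2+\rho^*\delta\cdot\sigma^*y)=x\delta$.
\pfs

\subsection{Restriction to the conic bundle}
Let $p:E\rightarrow K$ be a conic bundle over a K3 surface, with $E\subset X$. By (\ref{leray2}) there is a morphism of Hodge structures
$$
r:\,\{x\in H^2(X,\ZZ):\;xf=0\}\,\lra\,H^2(K,\ZZ),\qquad p^*r(x)\,=\,x_{|E}~.
$$
O'Grady \cite{OG} introduced this map for double EPW sextics and showed that it is an isometry onto a sublattice of index two. In \cite[\S4.2, \S4.3]{vGK} that sublattice is related to the Brauer class, after $X$ has been identified with a moduli space. We obtain this relation directly. The values of $q(E)$ and $\dv(E)$ below also follow from Markman's results on prime exceptional divisors \cite{Ma}, where the proportionality of $E$ and $f$ plays the same role as it does here.

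\begin{prop}\label{restrict}
Assume that the Brauer class $\alpha$ of $E$ is non-trivial. Then $q(E)=-2$, $\dv(E)=1$, and $xf=(x,E)$ for all $x\in H^2(X,\ZZ)$. There are a class $w\in H^2(X,\ZZ)$ and a B-field $B$ of $\alpha$ such that
$$
(w,E)\,=\,1,\qquad B^2\,=\,\tfrac12,\qquad r(x)B\,=\,(x,w)\quad\mbox{for all }x\in E^\perp~.
$$
The map $r$ is an isometry of $E^\perp$ onto the sublattice of index two
$$
N\,:=\,\{y\in H^2(K,\ZZ):\;yB\in\ZZ\}~.
$$
\end{prop}

\ts
If $xf=0$, then $x_{|E}$ is a pull-back from a surface, so $3q(x)(x,E)=x^3E=0$. The form $q$ is non-degenerate of rank $23$, so it does not vanish identically on the hyperplane $xf=0$. Hence the linear form $(x,E)$ vanishes on this hyperplane. As $Ef=-2$, we get
$$
(x,E)\,=\,m\cdot xf\quad\mbox{for all }x,\qquad\mbox{where}\quad m\,:=\,-q(E)/2\,\in\,\ZZ~.
$$
For $A$ ample we have $3q(A)(A,E)=A^3E>0$, so $m>0$.

The class $E$ is primitive. Otherwise, as $Ef=-2$, the class $-E/2$ would be that of a line bundle of degree one on $f$, contradicting $\alpha\neq0$. Now $m$ divides $\dv(E)\in\{1,2\}$. If $m=2$, then $\dv(E)=2$ and $q(E)=-4\not\equiv-2\bmod8$, which is impossible. So $m=1$ and $q(E)=-2$. For $x\in E^\perp$, (\ref{fujiki}) gives
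$$
-2q(x)\,=\,x^2E^2\,=\,p^*(r(x)^2)K_E\,=\,-2r(x)^2~.
$$
Thus $r:E^\perp\rightarrow H^2(K,\ZZ)$ is an isometric embedding of lattices of rank $22$.

Suppose that $\dv(E)=2$. Then $H^2(X,\ZZ)=E^\perp\oplus\ZZ E$, so $E^\perp$ is unimodular and $r$ is surjective. Moreover $E\equiv\delta\bmod2$, so $x^2\equiv xE\bmod2$ by Lemma \ref{wu}. Let $\xi$ and $b$ be as in Lemma \ref{bfield}, so that $K_E\equiv p^*b\bmod2$. For $x\in E^\perp$ we restrict the congruence to $E$, multiply it by $\xi$ and integrate. This gives
$$
r(x)^2\,\equiv\,r(x)b\,\bmod2~.
$$
As $r$ is surjective and $H^2(K,\ZZ)$ is even and unimodular, $b/2$ is integral. Then $\alpha=0$ by Lemma \ref{bfield}, a contradiction.

So $\dv(E)=1$, and by Eichler's criterion there is a marking with $E=(1,-1)_1$. Put
$$
w\,:=\,(0,1)_1,\qquad B\,:=\,\tfrac12\,r(2w+E),\qquad\mbox{where}\quad 2w+E\,=\,(1,1)_1\,\in\,E^\perp~.
$$
Then $wf=(w,E)=1$ and $p^*(2B)=2w_{|E}+K_E$, so $B$ is a B-field of $\alpha$ by Lemma \ref{bfield}. Since $r$ preserves the forms, $B^2=\frac14q((1,1)_1)=\frac12$ and $r(x)B=(x,w)$ for $x\in E^\perp$. In particular $r(E^\perp)\subset N$, and $N\neq H^2(K,\ZZ)$ because $B$ is not integral. Finally,
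$$
E^\perp\,=\,\ZZ(1,1)_1\oplus U^2\oplus E_8(-1)^2\oplus\ZZ\delta
$$
has $|\det(E^\perp)|=4$. So $r(E^\perp)$ has index two in $H^2(K,\ZZ)$ and it equals $N$.
\pfs

\section{Period points and Heegner divisors}\label{heegner}

\subsection{Two Heegner divisors}\label{twoheegner}
Let $H\in\Pic(X)$ with $q(H)=2n>0$ and $\dv(H)=1$. By Eichler's criterion there is a marking with $H=(1,n)_1$. The period point of $(X,H)$ is the image of $H^{2,0}(X)$ in the period space $\cP^{(1)}_{2n}$. This space is the quotient of the domain of periods orthogonal to $(1,n)_1$ by the stabilizer of $(1,n)_1$ in $O(\Lambda)$. A vector $e\in(1,n)_1^\perp$ with $q(e)=-2$ defines a Heegner divisor in $\cP^{(1)}_{2n}$, the image of the periods which are also orthogonal to $e$.

The two divisors in Theorem \ref{main} are given by the following vectors. The notation is that of \cite[Props.~3.5, 3.6]{vGK}, in which the subscripts $\alpha,\beta$ are only labels.
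{\renewcommand{\arraystretch}{1.5}
$$
\begin{array}{lll}
\cD^{(1)}_{2d,8d,\alpha}:\quad& n=d,\quad& e\,=\,(1,-1)_2~,\\
\cD^{(1)}_{8d,8d,\beta}:& n=4d,& e\,=\,(1,-4d)_1+2(1,d)_2+\delta~.
\end{array}
$$
}

\begin{prop}\label{period}
Let $E\subset X$ and $B$ be as in Proposition \ref{restrict}, and assume that $\Pic(K)=\ZZ h$ with $h$ ample and $h^2=2d$. Let $H\in\Pic(X)$ be a primitive nef class with $Hf=0$. Then $\dv(H)=1$ and:
\begin{enumerate}
\item[i)] if $Bh\in\ZZ$, then $q(H)=2d$ and the period point of $(X,H)$ lies in $\cD^{(1)}_{2d,8d,\alpha}$,
\item[ii)] if $Bh\notin\ZZ$, then $q(H)=8d$ and the period point of $(X,H)$ lies in $\cD^{(1)}_{8d,8d,\beta}$.
\end{enumerate}
\end{prop}

\ts
We have $H\in E^\perp$, and $r(H)$ is a nef class in $\Pic(K)$ which is primitive in $N$. Hence $r(H)=h$ in case i) and $r(H)=2h$ in case ii). This gives the values of $q(H)$.

In both cases we will show that $\dv(H)=1$, so that there is a marking with $H=(1,n)_1$, and that $E$ and $e$ then satisfy the hypotheses of Eichler's criterion in $H^\perp\supset U^2$. This suffices. Indeed, an isometry of $H^\perp$ which acts trivially on the discriminant group extends to an isometry of $\Lambda$ fixing $H$. So we may assume that $E=e$, and $H^{2,0}(X)$ is orthogonal to $E$.

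i) The subgroup $\{yh:y\in N\}$ of $\ZZ$ contains $2\ZZ$, as $N\supset2H^2(K,\ZZ)$. If it were equal to $2\ZZ$, then $h/2$ and $B$ would define the same homomorphism $H^2(K,\ZZ)\rightarrow\frac12\ZZ/\ZZ$. Then $B-h/2$ would be integral and $\alpha=0$. Hence there is an $x\in E^\perp$ with $(x,H)=1$, and $\dv(H)=1$. The class $w-(w,H)x$ lies in $H^\perp$ and its product with $E$ is one. So $E$, like $e$, has square $-2$ and divisibility one in $H^\perp$.

ii) Here $(H,w)=2hB$ is odd, so $\dv(H)=1$. For $x\in E^\perp$ the number $(H,x)=2h\,r(x)$ is even. Since $H^2(X,\ZZ)=E^\perp+\ZZ w$, the class $H-E$ has an even product with every class. It is not divisible by two, because $q(H-E)=8d-2$. Therefore, for a marking with $H=(1,4d)_1$,
$$
E\,\equiv\,H+\delta\,\equiv\,e\,\bmod2\Lambda~.
$$
It follows that the $(-2)$-classes $E$ and $e$ both have divisibility two in $H^\perp$, and that $E/2-e/2\in H^\perp$.
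\pfs

\subsection{Proof of Theorem \ref{main}}
Clearly a) implies b). Assume b). Proposition \ref{embed} gives a conic bundle with Brauer class $\alpha$ in a fourfold of K3$^{[2]}$ type, and Proposition \ref{contract} contracts it. So c) holds.

Now let $(X,H)$ be any pair as in c). Proposition \ref{restrict} gives a). Since the fibers of $E\rightarrow K$ are contracted, $Hf=0$, and Proposition \ref{period} gives the period point. By \S\ref{bfields}, the value of $Bh\bmod\ZZ$ does not depend on the choice of the B-field.
\pfs

\subsection{An example}
The congruence in case ii) has a familiar meaning for $d=1$. Let $X$ be the Fano variety of lines of a very general cubic fourfold containing a plane, see \cite[\S5.2]{vGK}. The lines in the quadric surfaces residual to the plane form a conic bundle $E$ over a K3 surface of degree two, with $Bh\equiv1/2$. It is contracted by $H=g+E$, where $g$ is the Pl\"ucker class, and $q(H)=8$. So the class $H-E$, of square $8d-2=6$ and divisibility two, is the Pl\"ucker polarization.

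\end{document}
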